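# Sharp constants and a single extremal function in the distributional estimates for the multiple Hilbert transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sukochev, Tulenov and Zanin bounded the rearrangement of the $d$-fold Hilbert transform by $c(d)S^d\mu(f)$, where $S$ is the Calderón operator. They also proved a reverse bound, with a constant $c'(d)$, in the limit along a sequence of functions. We prove the reverse bound for one function equimeasurable with $f$. We show that the best reverse constant is $(1-o(1))4^{-d}$, and that the best direct constant is $(2/\pi)^d$ up to an absolute factor. For operator norms between rearrangement-invariant spaces and even $d$, the best constants are exactly $4^{-d}$ and $(2/\pi)^d$.

## 1. Introduction

Functions are real-valued, and $\mu(f)=\mu(\cdot,f)$ is the right-continuous nonincreasing rearrangement of $|f|$. Put
$$Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{f(y)}{x-y}\,dy,\qquad Sf(t)=\int_0^\infty\frac{f(s)}{\max(s,t)}\,ds .$$
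Let $H_j$ be $H$ acting in the $j$-th variable of $\mathbb R^d$. The multiple Hilbert transform $\mathcal H_d=H_1\cdots H_d$ is an isometry of $L^2(\mathbb R^d)$.

Let $\Lambda_d$ be the Lorentz space with norm $S^d\mu(f)(1)$. It consists of all $f$ for which $S^d\mu(f)$ is finite. The operator $\mathcal H_d$ extends to $\Lambda_d$ by continuity (Section 3).

### Previous results

For $d=1$, the theory of Calderón and Boyd gives $\mu(Hf)\le C\,S\mu(f)$. It also gives a function $g$ with $\mu(g)=\mu(f)$ and $\mu(Hg)\ge(2\pi)^{-1}S\mu(f)$; see [3], [4] and [2, III.4.8 and III.4.10]. O'Neil and Weiss [7] proved an integrated upper bound with constant $2/\pi$.

For $d\ge2$, endpoint upper bounds go back to Zygmund [11] and C. Fefferman [5]. See Bakas and Parissis [1] for recent extensions to wider classes of operators. The best two-sided result known to us is that of Sukochev, Tulenov and Zanin [10]. For $f$ in a Lorentz space between $L^2$ and $\Lambda_d$, they prove
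$$\mu(\mathcal H_df)\le c(d)\,S^d\mu(f).\tag{1.1}$$
They also construct a sequence $f_N$ with $\mu(f_N)=\mu(f)\chi_{(0,N^d)}$ and
$$\liminf_{N\to\infty}\mu(\mathcal H_df_N)\ge c'(d)\,S^d\mu(f).\tag{1.2}$$
Their proof gives $c(d)=C^d$ with an unspecified $C$, and a value of $c'(d)$ smaller than $1/(d-1)!$.

### New results

**Theorem 1.** There are an absolute constant $C$ and positive numbers
$$\gamma_d=1-O\big(d^{-1/2}\log^2d\big)\qquad(d\to\infty)$$
such that the following hold for every $d\ge1$.

(a) For every $f\in\Lambda_d$, we have $\mu(\mathcal H_df)\le C\,(2/\pi)^d\,S^d\mu(f)$.

(b) For every $f\in\Lambda_d$ there is one function $g$ on $\mathbb R^d$ with $\mu(g)=\mu(f)$ and
$$\mu(t,\mathcal H_dg)\ge\gamma_d\,4^{-d}\,S^d\mu(f)(t)\qquad\text{for all }t>0.$$

(c) If (1.1) holds for all $f\in L^2$, then $c(d)\ge(2/\pi)^d$. If every $f\in L^2$ admits a sequence with $\mu(f_N)\le\mu(f)$ that satisfies (1.2), then $c'(d)\le4^{-d}$.

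In particular $\inf_d\gamma_d>0$. Part (b) is the full analogue of Boyd's theorem. Its constant is asymptotically optimal even for the weaker statement (1.2).

Parts (a) and (b) immediately give the following criterion. For symmetric quasi-normed spaces $X\subset\Lambda_d$ and $Y$, the operator $\mathcal H_d$ is bounded from $X$ to $Y$ if and only if $S^d$ is. No Fatou property of $Y$ is needed, because (b) involves no limit.

Now let $X,Y$ be rearrangement-invariant Banach function spaces on $\mathbb R_+=(0,\infty)$ in the sense of [2], transferred to $\mathbb R^d$ by $\mu$. Operator norms, possibly infinite, are computed on $X\cap L^2$.

**Theorem 2.** For even $d$ and all such $X,Y$,
$$4^{-d}\,\|S^d\|_{X\to Y}\le\|\mathcal H_d\|_{X\to Y}\le(2/\pi)^d\,\|S^d\|_{X\to Y},$$
and both constants are best possible. For odd $d$, the upper bound holds and is best possible, and the lower bound holds with the extra factor $\max(2/\pi,\gamma_d)$.

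We do not determine the exact pointwise constants for a fixed $d$, nor whether the extra factor for odd $d$ is necessary.

The upper bounds follow quickly from the argument of O'Neil and Weiss. The main contribution is the lower bounds. The key fact is that, for even $d$, the operator $(S/4)^d$ is exactly a weak limit of compressions of $\mathcal H_d$ by sign-changing rearrangements (Section 4). Section 5 uses $O(\log d)$ of the variables to turn this into a pointwise bound along a sequence. Section 6 replaces the sequence by one function.

### Notation

Let $\nu_f(E)=|\{|f|\in E\}|$ for Borel sets $E\subset\mathbb R_+$. Inequalities between these measures are meant setwise. Write $u\prec w$ if $\int_0^t\mu(u)\le\int_0^t\mu(w)$ for all $t$. We use the standard facts
$$\mu(t,u)>\lambda\iff|\{|u|>\lambda\}|>t,\qquad \mu(t+s,u+w)\le\mu(t,u)+\mu(s,w).\tag{1.3}$$

## 2. Kernels

The map $Uf(v)=e^{v/2}f(e^v)$ is unitary from $L^2(\mathbb R_+)$ onto $L^2(\mathbb R)$. An operator $K$ on $L^2(\mathbb R_+)$ is a *multiplier with symbol $\omega$* if $\omega$ is bounded and continuous and $\widehat{UKf}=\omega\,\widehat{Uf}$. Here $\hat F(\xi)=\int F(v)e^{-iv\xi}dv$. For $k\in L^1(\mathbb R)$, the operator
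$$T_kf(t)=\int_0^\infty k\Big(\log\frac ts\Big)f(s)\frac{ds}{\sqrt{st}}$$
satisfies $UT_kf=k*Uf$, so it has symbol $\hat k$.

Define
$$P=\frac S4,\qquad Qf(t)=\frac1\pi\int_0^\infty\frac{f(s)}{t+s}\,ds,\qquad Rf(t)=\frac1\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{f(s)}{t-s}\,ds .$$
Then $P=T_p$ and $Q=T_q$, where
$$p(v)=\tfrac14e^{-|v|/2},\qquad q(v)=\frac1{2\pi\cosh(v/2)}\ge\frac2\pi\,p(v).$$
The operator $R$ corresponds to the kernel $\mathrm{p.v.}\,(2\pi\sinh(v/2))^{-1}$. The symbols of $P$, $Q$, $R$ are therefore
$$(1+4\xi^2)^{-1},\qquad \operatorname{sech}\pi\xi,\qquad -i\tanh\pi\xi .$$
Let $p_j,q_j$ denote the $j$-th convolution powers of $p,q$.

**Lemma 3.** For $j,d\ge1$ we have $|p_j'|\le p_j/2$ and
$$\frac12\le\frac{p_{j+1}(v)}{p_j(v)}\le1+\frac{|v|}{4j},\tag{2.1}$$
$$\frac{v}{8j+2v}\le-(\log p_{j+1})'(v)\le\frac v{4j}\qquad(v\ge0),\tag{2.2}$$
$$\frac{|v|^{d-1}}{(d-1)!}\le4^de^{|v|/2}p_d(v)\le\frac{(|v|+2d)^{d-1}}{(d-1)!},\tag{2.3}$$
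$$p_d(v)\le0.975^d\,q_d(v)\qquad(|v|\ge50d).\tag{2.4}$$

*Proof.* The first assertion follows from $|p'|=p/2$. Taking Fourier transforms, one checks that
$$vp_j=-8j\,p_{j+1}',\qquad vp_j'=(2j-1)p_j-2j\,p_{j+1}.$$
The first identity shows that $vp_j'\le0$ for $j\ge2$, and this is obvious for $j=1$. Hence $0\le-vp_j'\le|v|p_j/2$, and the second identity gives (2.1). The first identity and (2.1) give (2.2).

The upper bound in (2.3) follows by iterating (2.1) and applying the arithmetic–geometric mean inequality. The lower bound follows from evenness and $p\ge\frac14e^{-v/2}\chi_{\{v>0\}}$.

Since $\pi(1+e^{-2})<3.6$, we have $q\ge3.6^{-1}e^{-v/2}\chi_{\{v>2\}}$. Thus
$$q_d(v)\ge3.6^{-d}e^{-v/2}\frac{(v-2d)^{d-1}}{(d-1)!}\qquad(v>2d).$$
Together with (2.3), this gives (2.4), because $\frac{3.6}{4}\cdot\frac{52}{48}=0.975$. ∎

Since $|p_d'|\le p_d/2$, the kernel $(st)^{-1/2}p_d(\log(t/s))$ is nonincreasing in $s$ and in $t$. After multiplication by $t$, it is nondecreasing in $t$. So for $0\le f\in\Lambda_d$, the function $P^df$ is continuous and nonincreasing, and $tP^df(t)$ is nondecreasing. The Hardy–Littlewood inequality and Hardy's lemma [2, Ch. II] give
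$$|P^du|\le P^d\mu(u),\qquad u\prec w\ \Longrightarrow\ S\mu(u)\le S\mu(w).\tag{2.5}$$

By (2.3) and the positivity and continuity of $p_d$, this kernel is comparable to $(1+|\log(t/s)|)^{d-1}/\max(s,t)$, with constants depending on $d$. Put $\ell(t)=\log^{d-1}t\,/((d-1)!\,t)$. For $0\ne f=\mu(f)\in\Lambda_d$ and $b>0$ we obtain
$$\lim_{t\to\infty}\frac{P^df(t)}{\ell(t)}=4^{-d}\|f\|_1\in(0,\infty],\qquad \lim_{t\to0}\frac{P^d(f\chi_{(b,\infty)})(t)}{P^df(t)}=0.\tag{2.6}$$
For the first limit, the kernel divided by $\ell(t)$ tends to $4^{-d}$ by (2.3). For $t\ge e$ this ratio is at most $C_d(1+\log^+(1/s))^{d-1}$. Use dominated convergence if $f\in L^1$, and Fatou's lemma otherwise. In the second limit, the numerator is $O(\log^{d-1}(1/t))$, while the denominator is at least a positive multiple of $\log^d(1/t)$.

## 3. Upper bounds and optimality

The Stein–Weiss formula [9] states that
$$|\{|H\chi_E|>\lambda\}|=\frac{2|E|}{\sinh\pi\lambda}\tag{3.1}$$
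for sets $E\subset\mathbb R$ of finite measure. By Fubini's theorem it also holds for $H_j$ on $\mathbb R^d$. Thus $\mu(t,H_j\chi_E)=\frac1\pi\operatorname{arsinh}(2|E|/t)$.

We now follow [7]. Write an integrable simple function as $u=\sum_ia_i(\chi_{E_i^+}-\chi_{E_i^-})$, where $a_i>0$ and $\mu(u)=\sum_i a_i\chi_{(0,s_i)}$ with $s_i=|E_i^+|+|E_i^-|$. The functional $\int_0^t\mu(\cdot)$ is subadditive, $\operatorname{arsinh}$ is concave on $\mathbb R_+$, and $\operatorname{arsinh}r\le\int_0^rdx/\max(x,1)$. Therefore
$$H_ju\prec\frac2\pi\sum_ia_i\operatorname{arsinh}(s_i/\cdot)\le\frac2\pi S\mu(u).$$
By continuity, $H_ju\prec\frac2\pi S\mu(u)$ for all $u\in L^2$. Induction using (2.5) yields
$$H_1\cdots H_jf\prec(2/\pi)^jS^j\mu(f)\qquad(f\in L^2).\tag{3.2}$$

We also need the usual pointwise estimate with an absolute constant:
$$\mu(H_ju)\le C_0\,S\mu(u)\qquad(u\in L^2).\tag{3.3}$$
To see this, fix $t$ and write $u=u_1+u_2$, where $u_2$ is the truncation of $u$ at height $\mu(t,u)$. Since $\|u_1\|_1\le tS\mu(u)(t)$, Kolmogorov's inequality and Fubini's theorem bound $\mu(t/2,H_ju_1)$ as required. For $s<t$,
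$$S\mu(u_2)(s)\le\mu(t,u)\Big(1+\log\frac ts\Big)+\int_t^\infty\mu(x,u)\frac{dx}x .$$
Hence $\mu(t/2,H_ju_2)\le\frac{4}{\pi t}\int_0^tS\mu(u_2)\le\frac8\pi S\mu(u)(t)$. Now (1.3) gives (3.3).

*Proof of Theorem 1(a).* For $f\in L^2$, apply (3.3) to $H_d$ and $u=H_1\cdots H_{d-1}f$, and then use (3.2) and (2.5).

For $f\in\Lambda_d$, the truncations $f\chi_{\{1/N<|f|<N\}}$ lie in $L^2$ and converge to $f$ in $\Lambda_d$. Also $S^d\mu(f)(t)\le\max(1,1/t)\|f\|_{\Lambda_d}$. So $\mathcal H_d$ extends uniquely to a linear map that is continuous from $\Lambda_d$ to the topology of convergence in measure. The estimate passes to the limit by (1.3). ∎

*Proof of Theorem 1(c).* For $r\ge2$, Pichorides' theorem [8] gives $\|H\|_{L^r\to L^r}=\cot\frac\pi{2r}$. Hardy's inequalities give $\|S\|_{L^r\to L^r}\le r+r'$. Testing on tensor products, we find
$$c(d)\ge\frac{\|\mathcal H_d\|_{L^r\to L^r}}{\|S^d\|_{L^r\to L^r}}\ge\Big(\frac{\cot(\pi/2r)}{r+r'}\Big)^d\longrightarrow(2/\pi)^d\qquad(r\to\infty).$$

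The symbol of $P$ shows that $\|S^d\|_{L^2\to L^2}=4^d$. By (2.5), this norm can be computed on nonincreasing functions. Fatou's lemma applied to (1.2) gives $c'(d)\|S^d\mu(f)\|_2\le\|f\|_2$. Hence $c'(d)\le4^{-d}$. ∎

## 4. Powers of $S/4$ as compressions of $\mathcal H_d$

A *placement* in $\mathbb R^d$ is an operator $Jf=\sigma\cdot(f\circ\rho)$, where $\sigma:\mathbb R^d\to\{0,\pm1\}$ and $\rho:\mathbb R^d\to\mathbb R_+$ are measurable and
$$|\{\sigma\ne0,\ \rho\in E\}|\le|E|\qquad\text{for all Borel sets }E .$$
Then $\nu_{Jf}\le\nu_f$. Both $J$ and $J^*$ are contractions in every $L^r$, $1\le r\le\infty$.

Let $\mathcal K_d$ be the set of multipliers that lie in the weak operator closure of
$$\{J'^{\,*}\mathcal H_dJ:\ J,J'\text{ placements in }\mathbb R^d\}.$$
All these operators are contractions of $L^2(\mathbb R_+)$, so sequences suffice to describe the closure.

The operator $\mathcal H_d$ commutes with translations and positive dilations. Put $\mathbf 1=(1,\dots,1)$. The size of the kernel shows that, if $u\in L^2$ has bounded support and $B$ is bounded, then
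$$\sup_{x\in B}|\mathcal H_du(x-L\mathbf 1)|\to0\qquad(|L|\to\infty).\tag{4.1}$$

The next lemma uses functions of $x_1\cdots x_r$, as in [10], together with a transference argument of de Leeuw's type [6].

**Lemma 4.** For $x\in\mathbb R_+^r$ let
$$V_Nf(x)=f(N^{r-1}x_1\cdots x_r)\prod_{j=2}^r\chi_{(1,e^N)}(x_j),$$
and let $V_Nf=0$ elsewhere. Then $V_N$ is a placement and $\nu_{V_Nf}=\nu_f$. For multipliers $K_1,\dots,K_r$ and $f\in L^2$,
$$\|(K_1\otimes\dots\otimes K_r)V_Nf-V_NK_1\cdots K_rf\|_{L^2(\mathbb R_+^r)}\to0\qquad(N\to\infty).$$

*Proof.* The first assertions follow by integrating in $x_1$ first. The Fourier transform of $U^{\otimes r}V_Nf$ is
$$N^{i(r-1)\xi_1}\,\widehat{Uf}(\xi_1)\prod_{j\ge2}N^{-1/2}\hat\chi_{(0,N)}(\xi_j-\xi_1).$$
Let $\omega_j$ be the symbol of $K_j$, and let $F_N=|\hat\chi_{(0,N)}|^2/(2\pi N)$ be the Fejér kernel. The square of the norm in question equals
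$$\frac1{2\pi}\int_{\mathbb R^r}|\widehat{Uf}(\xi_1)|^2\,\Big|\prod_j\omega_j(\xi_j)-\prod_j\omega_j(\xi_1)\Big|^2\prod_{j\ge2}F_N(\xi_j-\xi_1)\,d\xi .$$
This tends to $0$, because $F_N$ is an approximate identity and the symbols are bounded and continuous. ∎

**Lemma 5.** The set $\mathcal K_d$ is convex. If $K_1\in\mathcal K_{d_1}$ and $K_2\in\mathcal K_{d_2}$, then $K_1K_2\in\mathcal K_{d_1+d_2}$.

*Proof.* By truncation, it suffices to use placements for which $\{\sigma\neq0\}$ is bounded. Take such placements $J_i,J_i'$ for $i=1,2$, and positive weights with $\theta_1+\theta_2=1$. Set
$$Jf(x)=\sum_{i=1}^2(J_if)\big(\theta_i^{-1/d}(x-iL\mathbf 1)\big),$$
and define $J'$ in the same way. For large $L$ these are placements. By (4.1), $J'^{\,*}\mathcal H_dJ\to\sum_i\theta_iJ_i'^{\,*}\mathcal H_dJ_i$ weakly as $L\to\infty$. This proves convexity.

If $J_i$ is a placement in $\mathbb R^{d_i}$, then $(J_1\otimes J_2)V_N$ is a placement in $\mathbb R^{d_1+d_2}$, where $V_N$ is taken with $r=2$. Tensor products of weakly convergent sequences of contractions converge weakly. So $V_N^*(K_1\otimes K_2)V_N$ lies in the closure defining $\mathcal K_{d_1+d_2}$. By Lemma 4, it converges to $K_1K_2$. ∎

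**Proposition 6.** We have $Q\in\mathcal K_1$ and $P^2\in\mathcal K_2$. Moreover, for some absolute $\eta\in(0,1)$, the multiplier with symbol $\hat p(\xi)^2(1-\eta+\eta\cos\xi)$ belongs to $\mathcal K_2$.

*Proof.* **Step 1: one variable.** Let $a,b>0$ with $a+b=1$, and let $\epsilon=\pm1$. For $x>0$, define placements by
$$Jf(x)=f(x/a),\quad Jf(-x)=\epsilon f(x/b),\qquad J'f(x)=\epsilon f(x/b),\quad J'f(-x)=-f(x/a).$$
Then
$$HJf(x)=Rf(x/a)+\epsilon Qf(x/b),\qquad HJf(-x)=-Qf(x/a)-\epsilon Rf(x/b).$$
Since $J'^{\,*}u(t)=\epsilon b\,u(bt)-a\,u(-at)$, we get
$$J'^{\,*}HJf(t)=Qf(t)+\epsilon\big[\,b\,Rf(bt/a)+a\,Rf(at/b)\,\big].$$
Put $c=\log(a/b)$, which can be any real number. This operator has symbol
$$\omega_{c,\epsilon}(\xi)=\operatorname{sech}\pi\xi-i\epsilon\,\frac{\cos c\xi}{\cosh(c/2)}\tanh\pi\xi .$$
Averaging over $\epsilon$ gives $Q\in\mathcal K_1$.

**Step 2: two variables.** By Lemma 5, $\mathcal K_2$ contains the multiplier with symbol
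$$\tfrac12\big(\omega_{c,\epsilon}\,\omega_{0,-1}+\omega_{c,-\epsilon}\,\omega_{0,1}\big)=\operatorname{sech}^2\pi\xi+\epsilon\,\frac{\cos c\xi}{\cosh(c/2)}\tanh^2\pi\xi .$$
Let $w$ be real and even, with
$$\|w\|_*:=\int_{\mathbb R}|w(c)|\cosh(c/2)\,dc\le1 .$$
Average the preceding symbols against $|w(c)|\cosh(c/2)\,dc$, with $\epsilon=\operatorname{sgn}w(c)$, and give the remaining weight to $Q^2$. By convexity and weak closedness, $\mathcal K_2$ contains the multiplier with symbol
$$\operatorname{sech}^2\pi\xi+\hat w(\xi)\tanh^2\pi\xi.\tag{4.2}$$

**Step 3: solving for $P^2$.** The expression (4.2) equals $\hat p^2$ when $\hat w=W$, where
$$W(\xi)=\frac{(1+4\xi^2)^{-2}\cosh^2\pi\xi-1}{\sinh^2\pi\xi}=\hat p(\xi)^2+\frac{\hat p(\xi)^2-1}{\sinh^2\pi\xi}.$$
We must check that the inverse Fourier transform $w$ of $W$ has $\|w\|_*\le1$.

The singularities of $W$ at $0$ and $\pm i/2$ are removable. The only others are double poles at $in$, $n\in\mathbb Z\setminus\{0\}$. In horizontal strips, $W=O(|\xi|^{-4})$ at infinity. The integrals of $|W|$ over the lines $\operatorname{Im}\xi=N+\frac12$, $N\ge1$, are uniformly bounded. Shifting the contour upwards therefore gives, for $c>0$,
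$$\pi^2w(c)=\sum_{n\ge1}\left[c\Big(1-\frac1{(4n^2-1)^2}\Big)-\frac{16n}{(4n^2-1)^3}\right]e^{-nc}.$$
The series $\sum_{n\ge1}8n(4n^2-1)^{-2}$ telescopes to $1$, so $\sum_{n\ge1}16n(4n^2-1)^{-3}\le\frac23$. Consequently
$$\pi^2w(c)\ge\Big(\frac89\cdot\frac{c}{1-e^{-c}}-\frac23\Big)e^{-c}>0 .$$
Thus $w$ is even, positive and $O((1+|c|)e^{-|c|})$. It follows that
$$\|w\|_*=W(i/2)=1-\frac{\pi^2}{16}<1 .$$
Hence $P^2\in\mathcal K_2$.

**Step 4: a perturbation.** The function $W_1(\xi)=(\cos\xi-1)\,\hat p(\xi)^2\coth^2\pi\xi$ is even and real on $\mathbb R$. It is holomorphic in $|\operatorname{Im}\xi|<1$ and is $O(|\xi|^{-4})$ at infinity there. So $W_1=\hat w_1$ with $w_1(c)=O(e^{-3|c|/4})$, and $\|w_1\|_*<\infty$. For small $\eta>0$ we have $\|w+\eta w_1\|_*\le1$. Now apply (4.2) to $w+\eta w_1$. ∎

*Proof of Theorem 2.* The upper bound follows from (3.2), since the norm of $Y$ is monotone with respect to $\prec$.

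Let $K\in\mathcal K_d$, $f\in X\cap L^2$ and $h\in Y'\cap L^2$, where $Y'$ is the associate space. For suitable placements,
$$\langle Kf,h\rangle=\lim_i\langle\mathcal H_dJ_if,J_i'h\rangle\le\|\mathcal H_d\|_{X\to Y}\|f\|_X\|h\|_{Y'} .$$
Hence $\|K\|_{X\to Y}\le\|\mathcal H_d\|_{X\to Y}$.

For even $d$, take $K=P^d$, which lies in $\mathcal K_d$ by Lemma 5 and Proposition 6. For odd $d$, take $K=QP^{d-1}$, whose kernel is at least $2/\pi$ times that of $P^d$. The alternative factor $\gamma_d$ comes from Theorem 1(b), which is proved below without using Theorem 2. The examples $X=Y=L^2$ and $X=Y=L^r$ from Section 3 prove sharpness. ∎

## 5. From weak limits to pointwise bounds

Fix $d$ and $f=\mu(f)\in L^2(\mathbb R_+)$. Call a function $h\ge0$ on $\mathbb R_+$ *attainable* if $th(t)$ is nondecreasing and there are $g_i\in L^2(\mathbb R^d)$ with
$$\nu_{g_i}\le\nu_f,\qquad\liminf_i\mu(t,\mathcal H_dg_i)\ge h(t)\quad\text{for all }t>0 .$$
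This lower bound survives if we change $\mathcal H_dg_i$ by errors tending to $0$ in $L^2$. Indeed, by (1.3) the new lower limit is at least $h(t')\ge(t/t')h(t)$ for every $t'>t$. In particular, by truncation we may assume that $g_i$ is supported in a cube $B_i$ and that
$$\liminf_i\mu(\chi_{B_i}\mathcal H_dg_i)\ge h.\tag{5.1}$$

**Lemma 7.** (i) The function $Q^df$ is attainable.

(ii) If $h_1,h_2,h_3$ are attainable and $\theta_1,\theta_2,\theta_3>0$ have sum $1$, then $\max_j\theta_jh_j$ is attainable.

*Proof.* (i) For $x\in\mathbb R_+^d$ we have $\mathcal H_dV_Nf(-x)=(-1)^dQ^{\otimes d}V_Nf(x)$. The function $Q^df$ is continuous and nonincreasing, so $\mu(V_NQ^df)=Q^df$. Also $tQ^df(t)$ is nondecreasing. Apply Lemma 4.

(ii) Take three sequences as in (5.1), and dilate the $j$-th so that volumes are multiplied by $\theta_j$. For each $i$, translate the three functions so that their cubes are disjoint. By (4.1), we can also arrange that on each cube the transforms of the other two functions total at most $1/i$. The sums $g_i$ then satisfy $\nu_{g_i}\le\nu_f$ and
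$$\liminf_i\mu(t,\mathcal H_dg_i)\ge h_j(t/\theta_j)\ge\theta_jh_j(t)\qquad(j=1,2,3).$$
This proves (ii). ∎

Membership in $\mathcal K_n$ gives lower bounds for convex functionals. The next lemma converts them into bounds for distribution functions, by tensoring with the indicator of a cube.

**Lemma 8.** There are absolute constants $\kappa\in(0,1)$ and $A_0>0$ with the following property. Let $d=n+m$ with $n,m\ge1$, and suppose $\zeta:=1-2(1-\kappa)^m>0$. Let $k\ge0$ be continuous and integrable, with $e^{v/2}k(v)$ nondecreasing and $T_k\in\mathcal K_n$. Put
$$A=A_0m,\qquad k^\flat(v)=\min_{|x|\le A}k(v+x).$$
Then $\zeta\,T_{k^\flat}f$ is attainable.

*Proof.* **Step 1: a convex minorant.** Let $\nu=\nu_{H\chi_{(0,1)}}$, so that $\int a^2d\nu(a)=1$. By (3.1), $\nu$ has density $2\pi\cosh(\pi a)/\sinh^2(\pi a)$. This is at least $\kappa a^{-2}$ on $(0,1)$, for some $\kappa\in(0,1)$. Write $\nu=\nu'+\nu''$ with $d\nu'=\kappa a^{-2}\chi_{(0,1)}(a)\,da$. For $y\geq 0$ define
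$$\Phi(y)=\big(\nu^{\otimes m}-\nu''^{\otimes m}\big)\{(a_1,\dots,a_m):\ ya_1\cdots a_m>1\}.$$
With $\chi=\chi_{(0,1)^m}$, we have
$$\Phi(y)\le|\{y|\mathcal H_m\chi|>1\}|.\tag{5.2}$$

The measure defining $\Phi$ is a sum of product measures, each having at least one factor $\nu'$. Also $\nu'\{a:ya>1\}=\kappa(y-1)_+$. Integrating that factor first shows that $\Phi$ is a positive superposition of functions $(by-1)_+$ with $b>0$. In particular, $\Phi$ is convex and nondecreasing, and $\Phi(0)=0$.

By Tonelli's theorem,
$$\int_0^\infty\Phi(s^{-1/2})\,ds=\int(a_1\cdots a_m)^2\,d\big(\nu^{\otimes m}-\nu''^{\otimes m}\big)=1-(1-\kappa)^m .$$
By (5.2) and Chebyshev's inequality, $\Phi(y)\le C_1^m\min(y^{3/2},y^3)$ with an absolute $C_1$. So the part of this integral outside $[e^{-A},e^A]$ is at most $6C_1^me^{-A/4}$. For a large absolute $A_0$, this gives
$$\int_{e^{-A}}^{e^A}\Phi(s^{-1/2})\,ds\ge\zeta.\tag{5.3}$$

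**Step 2: the sequence.** Choose placements in $\mathbb R^n$ such that $J_i'^{\,*}\mathcal H_nJ_i\to T_k$ weakly. Put $g_i=J_if\otimes\chi$. Then $\nu_{g_i}\le\nu_f$.

An operator that contracts both $L^1$ and $L^\infty$ does not increase $\int(|u|-s)_+$ for any $s>0$. Hence it does not increase $\int\Phi(|u|)$. By (5.2), for $\lambda>0$,
$$|\{|\mathcal H_dg_i|>\lambda\}|\ge\int_{\mathbb R^n}\Phi\Big(\frac{|\mathcal H_nJ_if|}\lambda\Big)\ge\int_0^\infty\Phi\Big(\frac{|J_i'^{\,*}\mathcal H_nJ_if|}\lambda\Big).$$
The functional $u\mapsto\int\Phi(|u|/\lambda)$ is convex, and it is lower semicontinuous on $L^2$ by Fatou's lemma. It is therefore weakly lower semicontinuous, and
$$\liminf_i|\{|\mathcal H_dg_i|>\lambda\}|\ge\int_0^\infty\Phi(T_kf/\lambda).$$

Let $h=T_{k^\flat}f$. Since $e^{v/2}k^\flat(v)$ is nondecreasing, so is $th(t)$. For $|\log s|\le A$ we have $T_kf(st)\ge s^{-1/2}h(t)$. If $0<\lambda<\zeta h(t)$, then convexity and (5.3) give
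$$\int_0^\infty\Phi(T_kf/\lambda)\ge t\int_{e^{-A}}^{e^A}\Phi\Big(\frac{h(t)}\lambda s^{-1/2}\Big)ds\ge t\,\frac{\zeta h(t)}\lambda>t .$$
By (1.3), $\liminf_i\mu(t,\mathcal H_dg_i)\ge\zeta h(t)$. ∎

**Proposition 9.** There are positive numbers $\beta_d=1-O(d^{-1/2}\log^2d)$, independent of $f$, such that $\beta_dP^df$ is attainable.

*Proof.* By Lemma 7(i) and $q\ge\frac2\pi p$, the constant $(2/\pi)^d$ works for every $d$. So we may assume that $d$ is large.

Choose $m=O(\log d)$ such that $2(1-\kappa)^m\le1/d$ and $n=d-m$ is even. Then $A=A_0m=O(\log d)$. Let $Z$ be a sum of $n/2$ independent random variables, each with law $(1-\eta)\delta_0+\frac\eta2(\delta_1+\delta_{-1})$. Put
$$k(v)=\mathbb E\,p_n(v-Z).$$
By Lemma 5 and Proposition 6, both $T_{p_n}$ and $T_k$ lie in $\mathcal K_n$. By Lemma 3, both kernels satisfy the other hypotheses of Lemma 8.

We claim that
$$p_d\le(1+\varepsilon_d)\,p_n^\flat+d^{-2}k^\flat+d^{-2}q_d,\qquad\varepsilon_d=O(d^{-1/2}\log^2d).\tag{5.4}$$
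All the functions are even, so let $v\ge0$. By (2.1),
$$p_d(v)\le e^{mv/(4n)}p_n(v).\tag{5.5}$$
Put $v_0=900\sqrt d\,\log d$, and consider three ranges.

*Range $v\le v_0$.* By (2.2),
$$p_n(v)\le\exp\Big(\frac{A(v_0+A)}{4(n-1)}\Big)p_n^\flat(v).$$
Together with (5.5), this gives $p_d(v)\le(1+\varepsilon_d)p_n^\flat(v)$.

*Range $v_0\le v\le50d$.* By the central limit theorem, the event $\sqrt d\le Z\le2\sqrt d$ has probability at least an absolute constant $c_0>0$. On this event, for $|x|\le A$,
$$v/2\le v+x-Z\le v-\sqrt d/2 .$$
By (2.2), $-(\log p_n)'\ge v/(116d)$ on $[v/2,\infty)$. Using (5.5), we get for large $d$
$$k^\flat(v)\ge c_0e^{v/(232\sqrt d)}p_n(v)\ge c_0e^{v/(300\sqrt d)}p_d(v)\ge c_0d^3p_d(v)\ge d^2p_d(v).$$

*Range $v\ge50d$.* Here (2.4) gives $p_d(v)\le d^{-2}q_d(v)$. This proves (5.4).

Let $h_1=T_{p_n^\flat}f$, $h_2=T_{k^\flat}f$ and $h_3=Q^df$. Let $(\theta_1,\theta_2,\theta_3)=(1-\frac2d,\frac1d,\frac1d)$. By Lemmas 7 and 8, the function $h=(1-\frac1d)\max_j\theta_jh_j$ is attainable. By (5.4),
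$$P^df\le\Big(1-\frac1d\Big)^{-1}\Big(\frac{1+\varepsilon_d}{1-2/d}+\frac2d\Big)h .$$
This proves the proposition. ∎

## 6. One function for all scales

Fix $\delta\in(0,1)$. We prove Theorem 1(b) with $\gamma_d$ replaced by any $\gamma$ such that
$$0<\gamma<\min\Big\{(1-\delta)\beta_d,\ \frac\delta4\Big(\frac4\pi\Big)^d\Big\}.\tag{6.1}$$
The choice $\delta=1/(d+1)$ then gives numbers $\gamma_d$ as stated in the theorem.

Replace $f$ by $\mu(f)$, assume $f\ne0$, and put $h=P^df$. Choose $\varepsilon\in(0,\frac14)$ and an integer $M\ge3$ such that
$$(1-4\varepsilon)\,\theta\,\beta_d\ge\gamma,\qquad\text{where }\theta=(1-\delta)\frac{M-2}M .$$

**Step 1: a positive piece for large $t$.** If $f\notin L^1$, put $u_0=0$ and $t_*=\infty$.

If $f\in L^1$, choose a bounded $u_0\ge0$, supported in a cube $(0,r_0)^d$, such that
$$\nu_{u_0}\le\delta\nu_f,\qquad\alpha:=\int u_0\ge\frac\delta2\|f\|_1 .$$
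Let $\psi(x)=\prod_j(x_j+r_0)^{-1}$ on $\mathbb R_+^d$. For $y>r_0^d$,
$$|\{\psi>1/y\}|=\frac{r_0^d}{(d-1)!}\int_1^{y/r_0^d}\log^{d-1}s\,ds .$$
Hence $\mu(t,\psi)\sim\ell(t)$ as $t\to\infty$. By (2.6) and (6.1), we can fix $t_*<\infty$ such that
$$\frac\alpha2\,\pi^{-d}\mu(t,\psi)\ge\gamma h(t)\qquad(t\ge\theta t_*).\tag{6.2}$$

**Step 2: separating the scales.** Put
$$e_a=P^d(f\chi_{(0,a)})/h,\qquad \tilde e_b=P^d(f\chi_{(b,\infty)})/h .$$
As $a\to0$ and $b\to\infty$, these functions decrease to $0$ locally uniformly on $\mathbb R_+$. By (2.6), $\tilde e_b(t)\to0$ as $t\to0$, for each $b$. If $t_*=\infty$, then (2.6) also gives $e_a(t)\to0$ as $t\to\infty$, for each $a$.

Call a pair $a<b$ *separated* if
$$\tilde e_b\le\varepsilon\ \text{ on }(0,a],\qquad e_a\le\varepsilon\ \text{ on }[b,t_*).$$
The facts just listed show that, for fixed $a$, all sufficiently large $b$ give a separated pair. Likewise, for fixed $b$, all sufficiently small $a$ do. So there is an increasing sequence $(s_j)_{j\in\mathbb Z}$, with limits $0$ and $\infty$, in which consecutive terms are separated.

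Define
$$f_j=\mu\big(f\chi_{(s_j,s_{j+M})}\big),\qquad I_j=[s_{j+1},s_{j+M-1}]\cap(0,t_*).$$
Each $f_j$ is bounded with bounded support, and $\sum_j\nu_{f_j}=M\nu_f$. Each $t<t_*$ lies in at least $M-2$ of the intervals $I_j$. By separation and (2.5),
$$P^df_j\ge(1-2\varepsilon)h\quad\text{on }I_j .$$

**Step 3: one piece for each interval.** Apply Proposition 9 to $f_j$, in the form (5.1). A lower limit bound for nonincreasing functions by a continuous function is uniform on compact intervals. So there is a function $g_j$, supported in a cube $B_j$, with $\nu_{g_j}\le\nu_{f_j}$ and
$$\mu(\chi_{B_j}\mathcal H_dg_j)>(1-3\varepsilon)\beta_dh\quad\text{on }I_j .$$
If $I_j$ is empty, take $g_j=0$.

Dilate $g_j$ and $B_j$ so that volumes are multiplied by $(1-\delta)/M$, and keep the same names. Then $\sum_j\nu_{g_j}\le(1-\delta)\nu_f$, and
$$\big|\{x\in B_j:\ |\mathcal H_dg_j(x)|>(1-3\varepsilon)\beta_dh(t)\}\big|>\frac{(1-\delta)t}M\qquad(t\in I_j).\tag{6.3}$$

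The remainder $\nu_f-\nu_{u_0}-\sum_j\nu_{g_j}$ is a positive measure, finite on each interval $[2^n,2^{n+1})$, $n\in\mathbb Z$. Its restriction to such an interval equals $\nu_u$ for some bounded function $u$ supported in a cube.

Enumerate these functions, together with all the $g_j$, as $u_1,u_2,\dots$. After translations and changes of sign, we may assume that the cube attached to $u_i$ is $(0,r_i)^d$ and that $\int u_i\ge0$. By construction, $\sum_{i\ge0}\nu_{u_i}=\nu_f$.

**Step 4: placing the pieces.** Put $\tilde u_i=u_i(\cdot-L_i\mathbf 1)$. We choose $0=L_0<L_1<\cdots$ so that the following conditions hold.

1. The translated cubes are disjoint.
2. If $u_l$ comes from $g_j$, then on the cube of $\tilde u_l$,
$$|\mathcal H_d\tilde u_i|\le2^{-i-1}\varepsilon\beta_d\,h(s_{j+M})\qquad\text{for all }i\ne l .$$
3. If $f\in L^1$, then
$$(-\pi)^d\,\mathcal H_d\tilde u_i(-x)\ge-2^{-i-1}\alpha\,\psi(x)\qquad(i\ge1,\ x\in\mathbb R_+^d).$$

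The choice is inductive. At each stage, conditions 1 and 2 impose finitely many requirements, and by (4.1) they hold once $L_i$ is large. For condition 3, use $\int u_i\ge0$ to obtain, for $L_i\ge r_0$,
$$(-\pi)^d\mathcal H_d\tilde u_i(-x)\ge\int u_i(y)\Big[\prod_j\frac1{x_j+L_i+y_j}-\prod_j\frac1{x_j+L_i}\Big]dy\ge-\frac{d\,r_i}{L_i}\|u_i\|_1\,\psi(x).$$
So condition 3 also holds once $L_i$ is large.

**Step 5: conclusion.** Set $g=\sum_{i\ge0}\tilde u_i$. Then $\nu_g=\nu_f$, so $\mu(g)=\mu(f)$.

The tails of this series tend to $0$ in measure, and their rearrangements are dominated by $f$. Hence the series converges in $\Lambda_d$, and $\mathcal H_dg=\sum_i\mathcal H_d\tilde u_i$ in measure.

Let $t<t_*$. Apply (6.3) and condition 2 on $M-2$ disjoint cubes for which $t\in I_j$. Since $h(s_{j+M})\le h(t)$ for these $j$, we get
$$|\{|\mathcal H_dg|>(1-4\varepsilon)\beta_dh(t)\}|>\theta t .$$
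As $th(t)$ is nondecreasing, it follows that
$$\mu(\theta t,\mathcal H_dg)\ge(1-4\varepsilon)\beta_dh(t)\ge(1-4\varepsilon)\beta_d\,\theta\,h(\theta t)\ge\gamma h(\theta t).$$
Thus $\mu(\mathcal H_dg)\ge\gamma h$ on $(0,\theta t_*)$. This completes the proof when $f\notin L^1$.

If $f\in L^1$, then $(-\pi)^d\mathcal H_du_0(-x)\ge\alpha\psi(x)$ on $\mathbb R_+^d$. Condition 3 therefore gives
$$|\mathcal H_dg(-x)|\ge\frac\alpha2\pi^{-d}\psi(x)\qquad\text{for almost every }x\in\mathbb R_+^d .$$
By (6.2), $\mu(\mathcal H_dg)\ge\gamma h$ on $[\theta t_*,\infty)$ as well. Since $h=4^{-d}S^d\mu(f)$, Theorem 1(b) is proved. ∎
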